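\documentclass[10pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Si}{\mathbf{S}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Rd}{\Rr^d}
\newcommand{\Md}{\mathbb{M}^d}

\title{On sharp thresholds for uniform contractions of balls in Minkowski spaces
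\footnote{Mathematics Subject Classification: 52A21, 52A40, 52C17.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Bezdek proved that a uniform contraction of the centers of $N$ congruent balls in a Minkowski $d$-space cannot increase the volume of their union if $N\geq 2^d$, and cannot decrease the volume of their intersection if $N\geq 3^d$ and the unit ball is a generating set. We prove the intersection inequality for every norm and every $N\geq(3-\frac{2}{d+1})^d$, and we show that the base $3$ is optimal. More precisely, if the radius is a fixed multiple $\rho>1$ of the separating value, then the largest counterexample has $3^de^{-\Theta(\sqrt d)}$ balls. We also give matching bounds as $\rho$ grows, in which case the base falls from $3$ to $2$. The main tool is a volumetric strengthening of Bohnenblust's theorem. For unions we show that $2^d$ is the exact threshold in every dimension $d>1$.
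\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that finitely many balls of Euclidean $d$-space are rearranged so that no two centers move apart. According to the Kneser--Poulsen conjecture \cite{Kn}, \cite{Po} the union of the balls cannot gain volume, and according to its companion \cite{KlWa} their intersection cannot lose volume. Both statements are known in the plane \cite{BeCo} and for at most $d+5$ balls \cite{ABPR} (see \cite{BeCo} and \cite{WP} for $d+3$ and $d+4$ balls). Bezdek and Nasz\'odi \cite{BeNa} initiated the study of uniform contractions, for which a single number separates the new distances from the old ones. They proved the intersection inequality for uniform contractions of $N\geq(1+\sqrt2)^d$ congruent Euclidean balls. This bound was lowered in \cite{Be20} and \cite{Be26}, and Arman, Bondarenko, Prymak, and Radchenko \cite{ABPR} have recently removed it. For other norms, the best results we know of are those of Bezdek \cite{Be20}, recalled below (see also Section 2.4 of the survey \cite{BLN}). The purpose of this paper is to determine how many balls are needed when the norm is arbitrary.

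Throughout, $d>1$ and $\K\subset\Rd$ is a convex body with $\K=-\K$. The {\it Minkowski space} $\Md_{\K}$ is $\Rd$ equipped with the norm $\|\cdot\|_{\K}$ whose unit ball is $\K$. We write $V_d$ for Lebesgue measure and otherwise keep the notation of \cite{Be20}.

\begin{definition}
For a compact set $\emptyset\neq X\subset\Rd$ and $r>0$ put
$$X_r^{\K}:=\bigcup_{\x\in X}(\x+r\K)\qquad{\rm and}\qquad X^r_{\K}:=\bigcap_{\x\in X}(\x+r\K).$$
The {\rm volumetric radius} of a compact set $A\subset\Rd$ is $r_{\K}(A):=\left(V_d(A)/V_d(\K)\right)^{1/d}$.
\end{definition}

\begin{definition}
Let $P=\{\p_1,\dots,\p_N\}$ and $Q=\{\q_1,\dots,\q_N\}$ be labeled point sets in $\Rd$. If $\lambda>0$ and $\|\q_i-\q_j\|_{\K}\leq\lambda\leq\|\p_i-\p_j\|_{\K}$ whenever $i\neq j$, then $Q$ is a {\rm uniform contraction} of $P$ with {\rm separating value} $\lambda$ in $\Md_{\K}$.
\end{definition}

For such $P$ and $Q$ the two inequalities in question are
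\begin{equation}\label{U}
V_d(Q_r^{\K})\leq V_d(P_r^{\K})
\end{equation}
and
\begin{equation}\label{I}
V_d(P^r_{\K})\leq V_d(Q^r_{\K}).
\end{equation}
Theorem 2 of \cite{Be20} gives (\ref{U}) for all $\K$ and $r$ when $N\geq2^d$. Theorem 4 of \cite{Be20} gives (\ref{I}) for all $r$ when $N\geq3^d$ and $\K$ is a {\it generating set}, which means that every nonempty intersection of translates of $\K$ is a Minkowski summand of $\K$. This hypothesis is restrictive: among centrally symmetric polytopes it admits only direct sums of polygons and segments. Our first theorem dispenses with it and requires fewer balls.

\begin{theorem}\label{intersection}
Let $\K$ be any $\oo$-symmetric convex body in $\Rd$, $d>1$. Let $Q$ be a uniform contraction of the $N$-point set $P$ with separating value $\lambda$ in $\Md_{\K}$, and let $r=\rho\lambda>0$. Then (\ref{I}) holds in each of the following cases:
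\begin{itemize}
\item[\bf (i)] $N\geq\left(3-\frac{2}{d+1}\right)^d$;
\item[\bf (ii)] $1<\rho\leq d+1$ and $N\geq\left(3-\frac13\sqrt{\frac{\rho-1}{d}}\right)^d$;
\item[\bf (iii)] $\rho>1$ and $N\geq\left(2+\frac{d}{4(\rho-1)}\right)^d$.
\end{itemize}
\end{theorem}

The proof follows the plan of \cite{BeNa} and \cite{Be20}, which bounds $V_d(P^r_{\K})$ from above by the Brunn--Minkowski inequality and $V_d(Q^r_{\K})$ from below in terms of the diameter of $Q$. The constant in (i) is implicit in \cite{Be20} for generating sets, and its Euclidean counterpart appears in \cite{Be26}. The only new point in (i) is that an inclusion valid for all norms can replace the identity for generating sets used there. The same observation answers the question in Remark 5 of \cite{Be20}: balls are volumetric maximizers for $r$-ball bodies in every Minkowski space (see (\ref{BS}) below).

Parts (ii) and (iii) need a new estimate. Bohnenblust's theorem \cite{Bo} says that a set $Q$ of diameter at most $\lambda$ in $\Md_{\K}$ lies in a ball of radius $\frac{d}{d+1}\lambda$. It yields
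\begin{equation}\label{Boh}
r_{\K}(Q^r_{\K})\geq r-\lambda+\frac{\lambda}{d+1}\qquad{\rm for\ all}\ r>0.
\end{equation}
Although Bohnenblust's constant is optimal, for fixed $r>\lambda$ the correct order of the last term is $d^{-1/2}$ rather than $d^{-1}$. (In Euclidean space a stronger estimate is due to Schramm \cite{Sc88}.)

\begin{theorem}\label{volumetric}
Let $Q\neq\emptyset$ be a finite set of diameter at most $\lambda>0$ in $\Md_{\K}$. Then
\begin{equation}\label{vol-1}
r_{\K}(Q^r_{\K})\geq r-\lambda+\frac16\sqrt{\frac{\lambda(r-\lambda)}{d}}\qquad{\rm for}\ \lambda<r\leq(d+1)\lambda,
\end{equation}
\begin{equation}\label{vol-2}
r_{\K}(Q^r_{\K})\geq r-\frac{\lambda}{2}-\frac{d\lambda^2}{8(r-\lambda)}\qquad{\rm for}\ r>\lambda.
\end{equation}
\end{theorem}

\begin{remark}\label{vol-sharp}
Whenever $(1+\frac1d)\lambda\leq r\leq(d+1)\lambda$, there are $\K$ and $Q$ as above with $r_{\K}(Q^r_{\K})\leq r-\lambda+3\sqrt{\lambda(r-\lambda)/d}$. So, in this range only the constant $\frac16$ in (\ref{vol-1}) can be improved.
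\end{remark}

Next we turn to the optimality of the bounds on $N$.

\begin{definition}
Let $M(d,\rho)$ be the largest $N$ such that (\ref{I}) fails for $r=\rho\lambda$ and for some uniform contraction of $N$ points with separating value $\lambda$ in some Minkowski $d$-space. If there is no such $N$, let $M(d,\rho):=1$. Put $M(d):=\max_{\rho>0}M(d,\rho)$.
\end{definition}

\begin{theorem}\label{examples}
Let $d>1$.
\begin{itemize}
\item[\bf (i)] If $\rho>1$, then $M(d,\rho)\geq3^{\,d-6\rho\sqrt{d/(\rho-1)}}$.
\item[\bf (ii)] If $\rho\geq d\geq4$, then $M(d,\rho)\geq2^{d-2}\left(\frac32\right)^{\lfloor d^2/(60\rho)\rfloor}$.
\item[\bf (iii)] There is a Minkowski $d$-space in which, for every $2\leq N<2^d$, some uniform contraction of $N$ points violates both (\ref{U}) and (\ref{I}) for all sufficiently large $r$. In particular, the bound $N\geq2^d$ for (\ref{U}) is best possible.
\end{itemize}
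\end{theorem}

Taking logarithms in Theorems~\ref{intersection} and~\ref{examples}, and choosing $\rho=2$ for the first lower bound, we obtain the following two-sided estimates.

\begin{corollary}\label{thresholds}
For $d>1$ we have
\begin{equation}\label{base}
3^{\,d-12\sqrt d}\leq M(d)<\left(3-\frac2{d+1}\right)^d,\qquad{\rm and\ so}\qquad\lim_{d\to\infty}M(d)^{1/d}=3.
\end{equation}
Moreover,
$$\frac19\sqrt{(\rho-1)d}\leq\ln\frac{3^d}{M(d,\rho)}\leq\frac{7\rho}{\rho-1}\sqrt{(\rho-1)d}\qquad{\rm if}\ 1<\rho\leq d,$$
$$\frac{d^2}{150\rho}-2\leq\ln\frac{M(d,\rho)}{2^d}\leq\frac{d^2}{6\rho}\qquad{\rm if}\ \rho\geq d\geq4.$$
\end{corollary}

\begin{remark}
The last two estimates match up to constants as long as $\rho$ stays above a fixed number greater than $1$. For fixed $\rho<1$, inequality (\ref{P-bound}) below gives the exponentially smaller bound $M(d,\rho)<(1+2\rho)^d$. We do not determine the order of $\ln(3^d/M(d,\rho))$ as $\rho\to1$. For this reason it remains open whether the upper bound in (\ref{base}) can be replaced by $3^de^{-c\sqrt d}$ with a constant $c>0$.
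\end{remark}

\begin{remark}\label{generating}
If $\K$ is a generating set and $r\geq\lambda$, then (\ref{I}) already holds for $N\geq(5/2)^d$. Thus, for $r>\lambda$ the base $3$ is forced only by norms outside the class considered in \cite{Be20}.
\end{remark}

The remaining sections contain the proofs. By scaling we assume from now on that $\lambda=1$, so that $r=\rho$.

\section{Proof of Theorem~\ref{intersection}}

The Brunn--Minkowski inequality \cite{BuZa} states that $r_{\K}(A+A')\geq r_{\K}(A)+r_{\K}(A')$ for nonempty compact sets $A,A'\subset\Rd$. By the definition of $A^R_{\K}$ we have $A^R_{\K}-A\subseteq R\K$ for every $R>0$. Hence
\begin{equation}\label{BS}
r_{\K}(A^R_{\K})\leq R-r_{\K}(A)\qquad{\rm whenever}\ A^R_{\K}\neq\emptyset.
\end{equation}

If $P^r_{\K}=\emptyset$, there is nothing to prove. Otherwise let $A:=P+\frac12\K$. This is a union of $N$ balls of radius $\frac12$ with disjoint interiors, so $r_{\K}(A)=\frac12N^{1/d}$. The triangle inequality gives $P^r_{\K}\subseteq A^{r+1/2}_{\K}$, and (\ref{BS}) yields
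\begin{equation}\label{P-bound}
r_{\K}(P^r_{\K})\leq r+\frac12-\frac12N^{1/d}.
\end{equation}
In the cases (i), (ii), and (iii) the right-hand side is at most
$$r-1+\frac1{d+1},\qquad r-1+\frac16\sqrt{\frac{r-1}{d}},\qquad{\rm and}\qquad r-\frac12-\frac{d}{8(r-1)},$$
respectively. Each of these is at most $r_{\K}(Q^r_{\K})$, by (\ref{Boh}) and by Theorem~\ref{volumetric}, which is proved in the next section. This gives (\ref{I}).

\section{Proof of Theorem~\ref{volumetric}}

It is enough to consider polytopes $\K$. Indeed, for $\eta>0$ choose an $\oo$-symmetric polytope $\K'$ with $\K\subseteq\K'\subseteq(1+\eta)\K$. Then $Q$ has diameter at most $1$ in $\Md_{\K'}$ and $r_{\K}(Q_{\K}^{(1+\eta)r})\geq r_{\K'}(Q^r_{\K'})$. As $\eta$ decreases to $0$, the sets $Q_{\K}^{(1+\eta)r}$ decrease to $Q^r_{\K}$.

So, let $\|\x\|_{\K}=\max_{f\in\mathcal F}f(\x)$, where $\mathcal F$ is a finite set of linear functionals. Translate $Q$ so that $\oo\in Q$, and put
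$$t:=r-1>0,\qquad D:={\rm conv}(Q),\qquad\varphi(\x):=\max_{\ba\in Q}\|\x-\ba\|_{\K}=\max_{(f,\ba)\in\mathcal F\times Q}f(\x-\ba).$$
The function $\varphi$ is convex and $Q^R_{\K}=\{\x\ |\ \varphi(\x)\leq R\}$. Since $D$ has diameter at most $1$,
\begin{equation}\label{inside}
t\K\subseteq t\K+D\subseteq Q^r_{\K}.
\end{equation}

We shall move each $\z\in t\K$ by a vector $\q(\z)\in D$ that lowers $\varphi$ as much as possible. Where $\q(\z)$ lies in a face of $D$ of small dimension, this carries $\z$ deep into $Q^r_{\K}$. Where the dimension is large, moving in the opposite direction expands volume by a large factor. Either way $Q^r_{\K}$ must be much larger than $t\K$. The cells in the next lemma are a variant of the mixed subdivisions of \cite{Bet} and \cite{HuSt}, and the proof of (b) applies the usual argument for Bohnenblust's theorem to each cell.

\begin{lemma}\label{cells}
There are a map $\q:t\K\to D$ and disjoint measurable sets $Z_0,\dots,Z_d\subseteq t\K$, covering $t\K$ up to a null set, with the following properties.
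\begin{itemize}
\item[\bf (a)] For every $s>0$ the map $T_s(\z):=\z+(1-s)\q(\z)$ is injective, and $V_d(T_s(Z_j))=s^jV_d(Z_j)$ for all $j$.
\item[\bf (b)] If $\z\in Z_j$, then $\varphi(\z+\q(\z))\leq r-\frac1{j+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\x'\prec\x$ if $(\varphi(\x'),x_1',\dots,x_d')$ is lexicographically smaller than $(\varphi(\x),x_1,\dots,x_d)$. Let $\x(\z)$ be the least point of the compact set $\z+D$ in this order, and let $\q(\z):=\x(\z)-\z$. Then $T_s(\z)=\x(\z)-s\q(\z)$.

First we prove injectivity. Suppose that $T_s(\z)=T_s(\z')$, and denote the associated points by $\x,\q$ and $\x',\q'$. Then $\x'-\x=s(\q'-\q)$. If $\x=\x'$, then $\q=\q'$ and $\z=\z'$. Otherwise we may assume that $\x'\prec\x$. For small $\eta>0$ the point
$$\x+\eta(\x'-\x)=\z+\q+\eta s(\q'-\q)$$
lies in $\z+D$, and it precedes $\x$ because $\varphi$ is convex. This contradicts the choice of $\x$.

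Next, define the {\it type} of $\z$ to be the pair $(I,G)$, where
$$I:=\{(f,\ba)\in\mathcal F\times Q\ |\ f(\x(\z)-\ba)=\varphi(\x(\z))\}$$
and $G$ is the face of $D$ (possibly $D$ itself) that contains $\q(\z)$ in its relative interior. There are finitely many types. The set $Z(I,G)$ of points of $t\K$ of a given type is semialgebraic, hence measurable. Fix a type that occurs. Let $L_G$ be the linear subspace parallel to the affine hull of $G$, and let $L_I$ be the linear subspace on which all functionals occurring in $I$ agree.

We claim that $L_I\cap L_G=\{\oo\}$. Suppose that $\oo\neq\bv\in L_I\cap L_G$, and take $\z\in Z(I,G)$. For small $\eta>0$ both points $\x(\z)\pm\eta\bv$ lie in $\z+D$, and $\varphi$ is affine on the segment between them. So one of them precedes $\x(\z)$, which is impossible.

Fix $\z_0\in Z(I,G)$, with associated points $\x_0$ and $\q_0$. For every $\z\in Z(I,G)$ we have $\x(\z)-\x_0\in L_I$ and $\q_0-\q(\z)\in L_G$, and
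\begin{equation}\label{split}
\z-\z_0=(\x(\z)-\x_0)+(\q_0-\q(\z)),\qquad T_s(\z)-T_s(\z_0)=(\x(\z)-\x_0)+s(\q_0-\q(\z)).
\end{equation}
Thus, $Z(I,G)$ is a null set unless $L_I\oplus L_G=\Rd$. In the latter case (\ref{split}) shows that $T_s$ agrees on $Z(I,G)$ with an affine map of determinant $s^{\dim G}$. Let $Z_j$ be the union of the sets $Z(I,G)$ with $L_I\oplus L_G=\Rd$ and $\dim G=j$. As $T_s$ is injective, (a) follows.

Finally, let $\z\in Z_j$ have type $(I,G)$. The subdifferential of $\varphi$ at $\x(\z)$ is the convex hull of the functionals occurring in $I$, and its dimension is $d-\dim L_I=j$. Since $\x(\z)$ minimizes $\varphi$ on $\z+D$, some subgradient $g$ satisfies $g(\q(\z))\leq g(\ba)$ for all $\ba\in D$ (Theorem 27.4 in \cite{Ro}). By Carath\'eodory's theorem, $g=\sum_{i=0}^j\mu_if_i$ with $(f_i,\ba_i)\in I$, $\mu_i\geq0$, and $\sum_{i=0}^j\mu_i=1$. We may assume that $\mu_0\geq\frac1{j+1}$. Using $g(\q(\z))\leq g(\ba_0)$ we get
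$$\varphi(\x(\z))=\sum_{i=0}^j\mu_if_i(\z+\q(\z)-\ba_i)\leq g(\z)+\sum_{i=1}^j\mu_if_i(\ba_0-\ba_i)\leq t+1-\mu_0\leq r-\frac1{j+1},$$
which is (b).
\end{proof}

Now put
$$w_j:=\frac{V_d(Z_j)}{V_d(t\K)},\qquad\tau:=\frac td,\qquad\delta:=r_{\K}(Q^r_{\K})-t,\qquad E:=e^{\delta/\tau}.$$
Then $\sum_jw_j=1$, and $\delta\geq0$ by (\ref{inside}). We have to show that $\delta\geq\frac12-\frac1{8\tau}$, and that $\delta\geq\frac16\sqrt\tau$ if $\tau\leq1$.

As $\K=-\K$, (\ref{inside}) gives $T_2(t\K)\subseteq t\K-D\subseteq-Q^r_{\K}$. So, by Lemma~\ref{cells}(a),
\begin{equation}\label{expand}
\sum_{j=0}^d2^jw_j\leq\left(1+\frac\delta t\right)^d\leq E.
\end{equation}
We also claim that for $0<s<1$ and every integer $k\geq1$,
\begin{equation}\label{compress}
W:=\sum_{j<k}s^jw_j\leq E\exp\left(-\frac{1-s}{k\tau}\right).
\end{equation}
We may assume that $W>0$. Let $\eta:=\frac{1-s}{k}$, and let $\z\in Z_j$ with $j<k$. We have $T_s(\z)=s\z+(1-s)(\z+\q(\z))$, and $\varphi(\z)\leq r$ by (\ref{inside}). Hence convexity and Lemma~\ref{cells}(b) give $\varphi(T_s(\z))\leq r-\eta$. By Lemma~\ref{cells}(a) it follows that $r_{\K}(Q_{\K}^{r-\eta})\geq tW^{1/d}$. Since $Q_{\K}^{r-\eta}+\eta\K\subseteq Q^r_{\K}$, the Brunn--Minkowski inequality yields
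$$t+\delta\geq\eta+tW^{1/d}\geq\eta+t+\tau\ln W,$$
which is (\ref{compress}).

Take $k=1$ and let $s\to0$ in (\ref{compress}). This gives $w_0\leq Ee^{-1/\tau}$, while (\ref{expand}) gives $2-w_0\leq E$. Therefore
$$1\leq E\,\frac{1+e^{-1/\tau}}{2}=Ee^{-1/(2\tau)}\cosh\frac1{2\tau}\leq\exp\left(\frac\delta\tau-\frac1{2\tau}+\frac1{8\tau^2}\right).$$
Thus, $\delta\geq\frac12-\frac1{8\tau}$, and (\ref{vol-2}) is proved. For $\frac38\leq\tau\leq1$ this also gives $\delta\geq\frac16\geq\frac16\sqrt\tau$.

It remains to prove (\ref{vol-1}) for $\tau<\frac38$. As $E\geq1$, there is an integer $k\geq1$ with $\theta:=2^{-k}E\in[\frac13,\frac23]$. The number $2^{2-k}(1-2^{j-k})$ is at most $2^{-j}$ for every $j$, because $4u(1-u)\leq1$ for $u=2^{j-k}$. It is at most $0$ for $j\geq k$. Hence, by (\ref{expand}),
$$\sum_{j<k}2^{-j}w_j\geq2^{2-k}\sum_{j=0}^d(1-2^{j-k})w_j\geq2^{2-k}(1-\theta)=\frac{4\theta(1-\theta)}{E}\geq\frac8{9E}.$$
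Comparing this with (\ref{compress}) for $s=\frac12$ gives $\frac1{2k}\leq2\delta+\tau\ln\frac98$. Furthermore, $2^k\leq3E$ means that $k\tau\ln2\leq\delta+\tau\ln3$. The product of these two inequalities is
$$\frac{\ln2}{2}\,\tau\leq\left(2\delta+\tau\ln\frac98\right)(\delta+\tau\ln3).$$
If $\delta<\frac16\sqrt\tau$ and $\tau<\frac38$, then the right-hand side is less than $0.41\sqrt\tau\cdot0.84\sqrt\tau=0.3444\,\tau$. This is impossible, as $\frac{\ln2}2>0.346$. The proof of Theorem~\ref{volumetric} is complete.

\section{Proof of Theorem~\ref{examples}}\label{sec:examples}

We write $\be_i$ for the standard basis vectors and $\one$ for the all-ones vector. Parts (i) and (ii) use the same family of norms. It is built from a classical extremal configuration for Bohnenblust's theorem (cf.\ \cite{Le}).

Let $d=n+m+k$ with integers $m\geq1$ and $n,k\geq0$. Let $H:=\{\y\in\Rr^{m+1}\ |\ \sum_iy_i=0\}$, identified with $\Rr^m$ through the first $m$ coordinates. On $\Rd=\Rr^n\times H\times\Rr^k$ consider the norm
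$$\|(\x,\y,\w)\|_{\K}:=\max\left\{\|\x\|_\infty+\|\y\|_\infty,\ \|\w\|_\infty\right\},$$
where $\|\y\|_\infty$ is taken over all $m+1$ coordinates. Then $\K=\K_0\times[-1,1]^k$, where $\K_0$ is the unit ball of $\|\x\|_\infty+\|\y\|_\infty$ in $\Rr^n\times H$. For $1\leq i\leq m+1$ put
$$\bs_i:=\be_i-\frac1{m+1}\one\in H,\qquad\q_i:=(\oo,\bs_i,\w_i),$$
where $\w_1:=\frac12\one$ and $\w_i:=-\frac12\one$ for $i>1$. These points have mutual distances $1$. Given $N\geq m+1$, let $Q$ consist of them and of $N-m-1$ further points of their convex hull. The added points change neither the diameter nor the intersection of the balls. So, for $r>1$,
\begin{equation}\label{product}
Q^r_{\K}=A\times\left[-r+\tfrac12,\,r-\tfrac12\right]^k,\qquad A:=\{(\x,\y)\ |\ \|\x\|_\infty+\|\y-\bs_i\|_\infty\leq r\ {\rm for\ all}\ i\}.
\end{equation}

\begin{lemma}\label{small}
If $r=1+t>1$, then $V_{n+m}(A)\leq2^m\left(t+\frac1{m+1}\right)^{n+m}V_{n+m}(\K_0)$.
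\end{lemma}

\begin{proof}
The simplex $\Si:=\{\y\in H\ |\ y_i\geq-1\ {\rm for\ all}\ i\}$ has centroid $\oo$, and $\B:=\Si\cap(-\Si)$ is the unit ball of $\|\cdot\|_\infty$ in $H$. Milman and Pajor \cite{MiPa} proved that $V_m(C)\leq2^mV_m(C\cap(-C))$ for every convex body $C\subset\Rr^m$ with centroid $\oo$. Thus, $V_m(\Si)\leq2^mV_m(\B)$. Let
$$\CC:=\{(\x,\y)\ |\ \|\x\|_\infty\leq1,\ \y\in(1-\|\x\|_\infty)\Si\}.$$
Replacing $\Si$ by $\B$ in this definition gives $\K_0$, so $V_{n+m}(\CC)\leq2^mV_{n+m}(\K_0)$ by Fubini's theorem. If $(\x,\y)\in A$, then the $i$-th coordinate of $\y-\bs_i$ shows that
$$y_i\geq-\left(t+\frac1{m+1}-\|\x\|_\infty\right)\qquad{\rm for\ all}\ i.$$
The expression in parentheses is nonnegative, since $\sum_iy_i=0$. Hence $A\subseteq(t+\frac1{m+1})\CC$, and the lemma follows.
\end{proof}

\subsection{Proof of Part (i)}

Let $t:=r-1$ and $\sigma:=\sqrt{d/t}$. We may assume that $d\geq6r\sigma$, since otherwise the claimed bound is less than $1$. Then $t\sigma^2=d>6t\sigma$, so $\sigma>6$. Choose
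$$m:=\lfloor\sigma\rfloor,\qquad k:=\lfloor4r\sigma\rfloor>3.8\,r\sigma,\qquad n:=d-m-k\geq d-5r\sigma\geq m.$$
Let $P:=\{-1,0,1\}^n\times\{\oo\}\times\{\oo\}$. It consists of $N=3^n\geq m+1$ points with mutual distances at least $1$. So $Q$ is a uniform contraction of $P$ with separating value $1$. By the triangle inequality, $P^r_{\K}\supseteq t\K_0\times[-r,r]^k$. Now (\ref{product}) and Lemma~\ref{small} give
\begin{align*}
\frac{V_d(Q^r_{\K})}{V_d(P^r_{\K})}&\leq2^m\left(1+\frac1{(m+1)t}\right)^{n+m}\left(1-\frac1{2r}\right)^k\\
&\leq\exp\left(m\ln2+\frac{\sigma^2}{m+1}-\frac k{2r}\right)<\exp(0.7\sigma+\sigma-1.9\sigma)<1.
\end{align*}
Thus, (\ref{I}) fails with $N=3^n\geq3^{d-6r\sigma}$.

\subsection{Proof of Part (ii)}

Let $r\geq d\geq4$ and $R:=r-\frac12$. Choose $m:=2$, $k:=\lfloor d^2/(60r)\rfloor\leq\frac d{60}$, and $n:=d-k-2$. Let
$$P:=\left\{-\tfrac12,\tfrac12\right\}^n\times\{\oo\}\times\{-1,0,1\}^k.$$
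It consists of $N=2^{d-2}(3/2)^k>3$ points with mutual distances at least $1$. We have $P^r_{\K}\supseteq R\K_0\times[-r+1,r-1]^k$, so Bernoulli's inequality gives
\begin{equation}\label{large-P}
V_d(P^r_{\K})\geq\left(1-\frac k{2R}\right)(2R)^kV_{n+2}(R\K_0).
\end{equation}

Here we need a finer estimate for $A$ than Lemma~\ref{small}. Fix $\x\in\Rr^n$ and put $v:=R-\|\x\|_\infty$. The sections of $R\K_0$ and of $A$ over $\x$ are
$$\{\y\in H\ |\ \|\y\|_\infty\leq v\}\qquad{\rm and}\qquad\left\{\y\in H\ \big|\ \left\|\y-\tfrac16\one\right\|_\infty\leq v\right\}.$$
Both are empty if $v<0$. For $v\geq0$ they are translates of the sections of the cube $[-v,v]^3$ by the planes $\sum_iy_i=0$ and $\sum_iy_i=-\frac12$. The first has area $3v^2$. The second has area at most $3v^2$, since a central section of a symmetric convex body is largest among parallel sections. If $v\geq\frac12$, then in the first two coordinates the second section is a square of side $2v$ with two corner triangles of legs $v\pm\frac12$ removed, so its area is $3v^2-\frac14$. Integrating over $\x$ we obtain
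$$V_{n+2}(R\K_0)=\frac{6R^2(2R)^n}{(n+1)(n+2)},\qquad V_{n+2}(A)\leq V_{n+2}(R\K_0)-\frac14(2R-1)^n.$$
As $(1-\frac1{2R})^n\geq1-\frac n{2R}\geq\frac12$, it follows from (\ref{product}) that
\begin{equation}\label{large-Q}
V_d(Q^r_{\K})\leq\left(1-\frac{(n+1)(n+2)}{48R^2}\right)(2R)^kV_{n+2}(R\K_0).
\end{equation}
Finally,
$$24kR\leq\frac25d^2<\frac12\left(\frac{59d}{60}\right)^2\leq\frac12(n+2)^2\leq(n+1)(n+2).$$
So (\ref{large-P}) and (\ref{large-Q}) show that (\ref{I}) fails.

\subsection{Proof of Part (iii)}

Let $\K$ be the cube with two opposite corners cut off,
$$\K:=\left\{\x\in[-1,1]^d\ \big|\ |x_1+\dots+x_d|\leq d-\tfrac12\right\}.$$
For a facet $F$ of $\K$ let $\bu_F$ be its outer unit normal. For a finite set $X\neq\emptyset$ with support function $h_X$ put
$$S(X):=\frac12\sum_FV_{d-1}(F)\left(h_X(\bu_F)+h_X(-\bu_F)\right).$$
Then, as $r\to\infty$,
\begin{equation}\label{expansion}
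\begin{split}
V_d(X_r^{\K})&=r^dV_d(\K)+r^{d-1}S(X)+O(r^{d-2}),\\
V_d(X^r_{\K})&=r^dV_d(\K)-r^{d-1}S(X)+O(r^{d-2}).
\end{split}
\end{equation}
Indeed, both sets differ from $r\K$ only within a bounded distance of its boundary. Discard a neighbourhood of the $(d-2)$-faces of $r\K$ of sufficiently large fixed radius; its volume is $O(r^{d-2})$. Near the remaining part of a facet $rF$, the set $X_r^{\K}$ (resp., $X^r_{\K}$) coincides with the supporting halfspace of $r\K$ at $rF$, moved outwards by $h_X(\bu_F)$ (resp., inwards by $h_X(-\bu_F)$). Summing over the facets and using $\K=-\K$ gives (\ref{expansion}).

So, it suffices to find uniform contractions with $S(P)<S(Q)$. Let $\bv:=(\frac12,1,\dots,1)$. The points $\oo,\be_1,\bv$ have mutual distances $1$ in $\Md_{\K}$. For $3\leq N<2^d$ let $Q$ consist of these points and of $N-3$ further points of their convex hull. Let $P$ be any $N$-point subset of $\{0,1\}^d\setminus\{\one\}$. Since $\|\cdot\|_{\K}\geq\|\cdot\|_\infty$, the set $Q$ is a uniform contraction of $P$ with separating value $1$.

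The oscillation (maximum minus minimum) of each coordinate is $1$ on $Q$ and at most $1$ on $P$. The oscillation of $x_1+\dots+x_d$ is $d-\frac12$ on $Q$ and at most $d-1$ on $P$. These $d+1$ functionals correspond to the $d+1$ pairs of opposite facets of $\K$, so $S(P)<S(Q)$. For $N=2$, comparing the same oscillations gives $S(P)<S(Q)$ with $P:=\{\oo,\be_2\}$ and $Q:=\{\oo,\bv\}$. This completes the proof of Theorem~\ref{examples}.

\section{Proof of Remark~\ref{vol-sharp}}

Let $t:=r-1\in[\frac1d,d]$. Use the construction at the beginning of Section~\ref{sec:examples} with $k:=0$ and $m:=\lfloor\sqrt{d/t}\rfloor$. Then $1\leq m\leq d$, so $2^{m/d}\leq1+\frac md\leq2$. Lemma~\ref{small} gives
$$r_{\K}(Q^r_{\K})\leq2^{m/d}\left(t+\frac1{m+1}\right)\leq t+\frac{tm}d+\frac2{m+1}\leq t+3\sqrt{\frac td}.$$

\section{Proof of Remark~\ref{generating}}

Let $C:=Q^1_{\K}$. Then $Q\subseteq C$, and hence $C^1_{\K}\subseteq C$. Lemma 8 of \cite{Be20} states that if $\K$ is a generating set and $X^1_{\K}\neq\emptyset$, then $X^1_{\K}-(X^1_{\K})^1_{\K}=\K$. Taking $X=Q$ we get $\K\subseteq C-C$. The Rogers--Shephard inequality $V_d(C-C)\leq\binom{2d}{d}V_d(C)$ of \cite{RoSh} now gives $r_{\K}(C)\geq\frac14$. For $r\geq1$ we have $C+(r-1)\K\subseteq Q^r_{\K}$, so $r_{\K}(Q^r_{\K})\geq r-\frac34$ by the Brunn--Minkowski inequality. If $N\geq(5/2)^d$, this and (\ref{P-bound}) imply (\ref{I}).

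\end{document}
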